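\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\on}{\,\mathrm{on}\,}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Localizing invariants of complete intersections}
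\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $k$ of characteristic zero, we prove that a finitary localizing invariant is $\A^1$-invariant on all local complete intersections as soon as it is $\A^1$-invariant on the algebras $k[x]/(x^n)$. Moreover, a map of such invariants is an equivalence on all local complete intersections once it is one on these algebras, on the affine line and on smooth projective varieties. Along the way we prove a form of resolution of singularities for localizing invariants which need not be finitary, both for perfect complexes and for coherent sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be a field and let $E$ be a $k$-localizing invariant, that is, a functor from small $k$-linear stable $\infty$-categories to spectra which takes exact sequences to fiber sequences. Its failure to be $\A^1$-invariant on a category $\sC$ is measured by
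\[
NE(\sC):=\Fib\big(E(\sC[t])\to E(\sC)\big).
\]
Extending a theorem of Weibel \cite{We}, Sosnilo \cite{So} showed that for finitary $E$ the homotopy groups of $NE(\sC)$ are continuous modules over the big Witt vectors of $k$. In characteristic $p$ they therefore vanish once $p$ is inverted. In characteristic zero they are rational vector spaces, which leaves open the question of when they vanish. K-theory shows that smooth schemes do not suffice to decide this: $NK$ vanishes on all of them, but not on $k[x]/(x^2)$.

\subsection{Singular schemes}
For K-theory the answer is known. Corti\~nas, Haesemeyer, Schlichting, Walker and Weibel \cite{CHSW, CHWW} express $NK$ of a singular variety through Hochschild homology and resolution of singularities. Their argument rests on the theorems of Goodwillie and Corti\~nas, which compare K-theory with cyclic homology along nilpotent extensions and Milnor squares. Land and Tamme \cite{LT} isolated the underlying property: the fiber of the trace map is a truncating invariant, and every truncating invariant satisfies cdh descent.

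No such comparison is available for a general finitary localizing invariant. Already $K(\sC\otimes-)$, for a stable $\infty$-category $\sC$ with no connectivity properties, is outside the range of trace methods. By a theorem of Efimov \cite{Ef}, localizing motives are not even generated by connective rings.

\subsection{Testing $\A^1$-invariance}
We show that on complete intersections, of any dimension and codimension, the only obstructions come from the truncated polynomial algebras
\[
D_n:=k[x]/(x^n),\qquad n\ge 1.
\]
We state the results for quasi-smooth derived schemes. These include all local complete intersections of finite type over $k$, reduced or not.

\begin{thm}[Theorem~\ref{thm:A}]\label{intro:A}
Let $k$ be a field of characteristic zero and $E$ a finitary $k$-localizing invariant. The following are equivalent:
\begin{enumerate}
\item $E$ is $\A^1$-invariant on $D_n$ for every $n\ge1$;
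\item the maps $E(k)\to E(k[t])$ and $E(k)\to E(D_n)$, $n\ge 1$, are equivalences;
\item $E$ is $\A^1$-invariant on every quasi-smooth $k$-scheme.
\end{enumerate}
\end{thm}

For example, let $\sC$ be any $k$-linear stable $\infty$-category. Then $\sC\otimes\Perf_Z$ is K-regular for every quasi-smooth $Z$ if and only if $K(\sC)$ maps by equivalences to $K(\sC[t])$ and to all $K(\sC\otimes D_n)$. The same algebras detect equivalences between invariants.

\begin{thm}[Theorem~\ref{thm:B}]\label{intro:B}
Let $k$ be a field of characteristic zero. Let $E\to E'$ be a map of finitary $k$-localizing invariants which is an equivalence on $k[t]$ and on all $D_n$. Then $NE\to NE'$ is an equivalence on every quasi-smooth $k$-scheme. If $E\to E'$ is also an equivalence on smooth projective varieties, then it is an equivalence on every quasi-smooth $k$-scheme.
\end{thm}

Both theorems follow from a statement in which the invariant need not be finitary. It involves one more test algebra, the exterior algebra $\Lambda=k\otimes_{k[x]}k$ on a generator of homological degree $1$.

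\begin{thm}[Theorem~\ref{thm:C}]\label{intro:C}
Let $k$ be a perfect field of exponential characteristic $p$, and $E$ any $k$-localizing invariant on which $p$ acts invertibly. Suppose that $E$ vanishes on $S\otimes\Lambda$ and on $S\otimes D_n$ for all smooth $k$-algebras $S$ and all $n\ge1$. Then $E$ vanishes on every quasi-smooth $k$-scheme.
\end{thm}

Theorem~\ref{intro:C} also holds with bounded coherent complexes in place of perfect ones. This gives a criterion for $\A^1$-invariance on derived categories of coherent sheaves and on singularity categories (Theorem~\ref{thm:coh}). There the main test objects are the categories $\Nil^{\le n}$ of \cite{So}.

These results fall short of a complete description of Nil-theories. I do not know whether Theorem~\ref{intro:A} holds for arbitrary singularities, or whether it has an analogue for all stable $\infty$-categories in which $x$ is allowed to have any degree.

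\subsection{Outline of the proof}
There are three steps.
\begin{enumerate}
\item Blow-ups reduce Theorem~\ref{intro:C} to the monomial hypersurfaces $x_1^{a_1}\cdots x_r^{a_r}=0$. Reducing to hypersurfaces by blow-ups along regular sequences goes back to Haesemeyer \cite{Ha}. For a truncating invariant one would now discard nilpotents and separate the components. Neither operation is available to us.

\item Instead we grade the monomial hypersurface so that $x_1$ and $x_2$ have weights of opposite signs and the equation has weight zero. The complexes supported on $x_1=0$ are then contracted by $\mathbb G_m$ in one direction, and those supported on $x_2=0$ in the other. A class supported on both extends over $\PP^1$, so it comes from the part of weight zero. This part is $\Lambda$, up to a smooth factor. The use of weights is borrowed from the theory of windows in variation of GIT \cite{HL, BFK}.

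\item For finitary invariants we remove the smooth factors using the Witt vector action of \cite{So}. The arguments for localizations and \'etale maps are those of Vorst \cite{Vo} and van der Kallen \cite{vdK}. The K-theoretic case of the argument for polynomial rings is contained, for commutative rings, in \cite{CHWW}. Finally, we remove $\Lambda$ by writing its motive as a pushout of filtered colimits of motives of the $D_n$.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:reminder} collects the geometric facts we need. Section~\ref{sec:gradings} treats monomial hypersurfaces, and Section~\ref{sec:resolution} proves Theorem~\ref{intro:C}. Section~\ref{sec:witt} deals with smooth factors. The main results are proved in Section~\ref{sec:main}.

\subsection*{Notations \& Conventions}
\begin{itemize}
\item The field $k$ is perfect of exponential characteristic $p$. In Sections~\ref{sec:witt} and~\ref{sec:main} it has characteristic zero, so $p=1$.
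\item Stable $\infty$-categories are small, $k$-linear and idempotent complete. Localizing invariants take values in spectra. They are \emph{finitary} if they preserve filtered colimits.
\item Tensor products, fiber products and direct and inverse images are derived. Unadorned products are over $k$. Degrees are homological.
\item For functions $f_1,\dots,f_c$ on a scheme $X$, their derived zero locus is denoted by $V(f_1,\dots,f_c)$. A \emph{quasi-smooth} scheme is a quasi-compact derived $k$-scheme which is Zariski locally of this form with $X$ smooth and affine.
\item $\Perf_Z$ and $\Coh_Z$ are the $\infty$-categories of perfect complexes and of complexes with bounded coherent homology. The symbol $\bD$ stands for either of them, the same one throughout a statement. For a closed subset $W$, the complexes supported on $W$ form $\bD_{Z\on W}$.
\item We write $E(Z)$ for $E(\Perf_Z)$, and similarly for dg algebras and dg categories. We write $\sC\otimes A$ for $\sC\otimes\Perf_A$, and $\sC[t]$ for $\sC\otimes k[t]$.
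\end{itemize}

\section{Reminder on localizing invariants of derived schemes}\label{sec:reminder}

In this section $E$ is any $k$-localizing invariant. We refer to \cite{BGT} for the general theory.

\subsection{}
For any $\sC$ the functor $E_\sC:=E(\sC\otimes-)$ is a localizing invariant, and it is finitary if $E$ is. The same holds for $NE=\Fib(E_{k[t]}\to E)$, where the map is evaluation at $0$. We have $N(E_\sC)\simeq(NE)_\sC$. We say that $E$ is \emph{$\A^1$-invariant on $\sC$} if $NE(\sC)\simeq0$.

\subsection{}\label{ssec:standard}
We use the following standard properties of a quasi-smooth scheme $Z$ with a closed subset $W$ (see \cite{TT, Ga, Kh2}).
\begin{enumerate}
\item (Localization) The sequence $\bD_{Z\on W}\to\bD_Z\to\bD_{Z\setminus W}$ is exact.
\item (Excision) An \'etale map $Z'\to Z$ which is an isomorphism over $W_{\mathrm{red}}$ induces an equivalence $\bD_{Z\on W}\simeq\bD_{Z'\on W}$.
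\item (Products) If $X$ is smooth, then $\Perf_X\otimes\bD_Z\simeq\bD_{X\times Z}$.
\end{enumerate}
By (1) and (2), the functor $Z\mapsto E(\bD_Z)$ has Mayer--Vietoris sequences for open covers.

\begin{lem}\label{lem:local}
Suppose that $E(\bD_Z)\simeq0$ for all $Z$ in a class of affine quasi-smooth schemes which is closed under passing to principal open subschemes. Then $E(\bD_Z)\simeq 0$ for every quasi-smooth scheme $Z$ with an open cover by members of this class.
\end{lem}
\begin{proof}
Mayer--Vietoris and induction on the number of open sets give the claim for finite unions of principal open subschemes of one member. This covers all open subschemes of members. A second induction of the same kind gives the claim for finite unions of these.
\end{proof}

\begin{lem}\label{lem:P1}
Let $\sC$ be a stable $\infty$-category.
\begin{enumerate}
\item If $\alpha\in\pi_iE(\sC[t])$ and $\beta\in\pi_iE(\sC[t^{-1}])$ have the same image in $\pi_iE(\sC[t^{\pm1}])$, then the evaluations $\alpha(0),\alpha(1)\in\pi_iE(\sC)$ are equal.
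\item If $E(\sC)\simeq0$, then $E(\sC[t])\oplus E(\sC[t^{-1}])\to E(\sC[t^{\pm1}])$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The exceptional collection $\sO,\sO(1)$ identifies $E_\sC(\PP^1)$ with $E(\sC)\oplus E(\sC)$. Under this identification, restriction to any $k$-point is the sum map. In (1), Mayer--Vietoris shows that $\alpha$ extends to $\PP^1$, so all its evaluations agree. In (2) we have $E_\sC(\PP^1)\simeq0$, and Mayer--Vietoris gives the claim.
\end{proof}

The next lemma is part of the derived blow-up formula \cite{Kh1}. We give the short argument, which applies to both choices of $\bD$.

\begin{lem}\label{lem:blowup}
Let $X$ be smooth and affine, and $Z=V(f_1,\dots,f_c)$ with $c\ge2$. There is a quasi-smooth scheme $B$, covered by derived zero loci of $c-1$ functions on $X\times\A^{c-1}$, such that $E(\bD_Z)$ is a retract of $E(\bD_B)$.
\end{lem}
\begin{proof}
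Let $B$ be the base change along $(f_1,\dots,f_c):X\to\A^c$ of the blow-up of $\A^c$ at the origin. Its $m$-th standard chart is the derived zero locus of the functions $f_j-y_jf_m$, $j\ne m$, on $X\times\A^{c-1}$.

The exceptional divisor pulls back to $i:Z\times\PP^{c-1}\to B$. This is the derived zero locus of a section of a line bundle, with conormal bundle $\sO(1)$. Let $q:Z\times\PP^{c-1}\to Z$ be the projection. Both $i$ and $q$ are proper and of finite Tor-amplitude, so we have functors
\[
\Phi=i_*q^*:\bD_Z\to\bD_B,\qquad \Psi=q_*\big(i^*(-)\otimes\sO(-1)\big)[-1]:\bD_B\to\bD_Z.
\]
There is a natural fiber sequence $q^*M\otimes\sO(1)[1]\to i^*i_*q^*M\to q^*M$. Since $c\ge2$, we have $q_*\sO(-1)\simeq0$, and also $q_*\sO\simeq\sO$. Hence $\Psi\Phi\simeq\mathrm{id}$.
\end{proof}

\begin{lem}\label{lem:alteration}
Suppose that $p$ acts invertibly on $E$. Let $f$ be a nonzero function on a connected smooth affine scheme $X$. There are a smooth scheme $Y$ and an effective divisor $H\subset Y$ with strict normal crossings support such that $E(\bD_{V(f)})$ is a retract of $E(\bD_H)$.
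\end{lem}
\begin{proof}
There is a proper, surjective, generically finite map $\pi:Y\to X$ of degree $p^j$, with $Y$ smooth and connected, such that $H=V(\pi^*f)$ has strict normal crossings support. This is Hironaka's theorem \cite{Hi} if $p=1$, and Temkin's theorem \cite[Theorem~1.2.5]{Te} in general.

The map $\pi$ has finite Tor-amplitude, so $P=\pi_*\sO_Y$ is a perfect complex of rank $p^j$. Pullback and pushforward along the base change $H\to V(f)$ preserve $\bD$. Their composite is the tensor product with $P|_{V(f)}$. By additivity, the ring $K_0(X)$ acts on $\pi_*E(\bD_{V(f)})$. The element $[P]-p^j$ has rank zero and is therefore nilpotent. So $[P]$ acts invertibly.
\end{proof}

Finally, we recall the tubular neighbourhoods used by Morel and Voevodsky in the proof of purity \cite{MV}.

\begin{lem}\label{lem:tube}
Let $Y$ be smooth, $H\subset Y$ a possibly empty effective divisor with strict normal crossings support, and $W\subset Y$ a nonempty closed subset. There are an affine open $U\subset Y$, for which $C=(W\cap U)_{\mathrm{red}}$ is smooth and nonempty, and \'etale maps
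\[
U\longleftarrow U'\longrightarrow C\times\A^s
\]
with the following properties:
\begin{enumerate}
\item $C$ and $C\times\{0\}$ have the same preimage in $U'$, and it maps isomorphically to each of them;
\item $H$ and $V(x_1^{a_1}\cdots x_r^{a_r})$ have the same scheme-theoretic preimage in $U'$. Here $0\le r\le s$, and the $a_i$ are multiplicities of components of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta$ be a generic point of $W$. Choose regular parameters $x_1,\dots,x_s$ of $\sO_{Y,\eta}$ such that the first $r$ define the components of $H$ through $\eta$. Choose $x_{s+1},\dots,x_d$ lifting a separating transcendence basis of $k(\eta)$. On a small affine neighbourhood $U$ of $\eta$ these functions define an \'etale map $U\to\A^d$. We may assume that $C=V(x_1,\dots,x_s)$ and $H\cap U=V(x_1^{a_1}\cdots x_r^{a_r})$.

The map $C\to\A^{d-s}$ is \'etale. In $U\times_{\A^d}(\A^s\times C)$, the locus $x_1=\dots=x_s=0$ is $C\times_{\A^{d-s}}C$. The diagonal is open and closed in this locus. Remove its complement to obtain $U'$.
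\end{proof}

\section{Gradings and monomial hypersurfaces}\label{sec:gradings}

In this section $E$ is again any $k$-localizing invariant.

\begin{defn}
A \textbf{graded dg category} is a small dg category $\sA$ over $k$ whose morphism complexes are direct sums of subcomplexes indexed by a \emph{weight} $w\in\mathbb Z$. Identities have weight zero, and weights add under composition. The weights are forgotten in forming $E(\sA)$. The \textbf{coaction} is the dg functor
\[
\rho:\sA\to\sA[t^{\pm1}]
\]
which is the identity on objects and multiplies a morphism of weight $w$ by $t^w$.
\end{defn}

\begin{lem}\label{lem:twosided}
Let $K_+$ and $K_-$ be objects of a graded dg category $\sA$, with endomorphism dg algebras $B_+$ and $B_-$. Suppose that the homology of $B_+$ has weights $\ge0$ and the homology of $B_-$ has weights $\le0$. Let $B_0\subset B_+$ be the part of weight zero.

If $\xi\in\pi_iE(\sA)$ lies in the images of both $\pi_iE(B_+)$ and $\pi_iE(B_-)$, then it lies in the image of $\pi_iE(B_0)$.
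\end{lem}
\begin{proof}
Replace $B_+$ and $B_-$ by their quasi-isomorphic subalgebras of weights $\ge0$ and $\le0$, respectively. The coaction then restricts to dg functors
\[
\rho_+:B_+\to\sA[t],\qquad\rho_-:B_-\to\sA[t^{-1}].
\]
Choose lifts $\xi_\pm\in\pi_iE(B_\pm)$ of $\xi$. Both $\alpha=\rho_+(\xi_+)$ and $\rho_-(\xi_-)$ restrict to $\rho(\xi)$. Lemma~\ref{lem:P1}(1) gives $\alpha(0)=\alpha(1)=\xi$. But at $t=0$ the functor $\rho_+$ is the composite $B_+\to B_0\to\sA$.
\end{proof}

\subsection{}\label{ssec:koszul}
Recall that $\Lambda=k\otimes_{k[x]}k$ is the derived zero locus of the zero function on a point. As a dg algebra it is $k\oplus k\epsilon$, with $\epsilon$ of degree $1$. The category $\Coh_\Lambda$ is generated by $k$, whose endomorphism algebra is $k[\beta]$ with $\beta$ of degree $-2$. Thus $\Coh_{S\otimes\Lambda}\simeq\Perf_{S[\beta]}$ for every smooth $k$-algebra $S$.

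\begin{prop}\label{prop:monomial}
Let $a_1,\dots,a_r\ge1$ with $r\ge 1$. Suppose that $E(\bD_{S\otimes T})\simeq0$ for every smooth $k$-algebra $S$ and every $T\in\{\Lambda,D_{a_1},\dots,D_{a_r}\}$. Then for every smooth $k$-algebra $S$ we have
\[
E(\bD_R)\simeq0,\qquad R=S[x_1,\dots,x_r]/(x_1^{a_1}\cdots x_r^{a_r}).
\]
\end{prop}
\begin{proof}
We use induction on $r$. The case $r=1$ is part of the hypothesis, so let $r\ge2$. Put
\[
f=x_1^{a_1}\cdots x_r^{a_r},\qquad S'=S[x_3,\dots,x_r].
\]
Grade $R$ by giving $x_1$ weight $-a_2$, giving $x_2$ weight $a_1$, and giving $S'$ weight zero. Then $f$ has weight zero. The annihilator of $x_j$ in $R$ is generated by $f/x_j$, and conversely.

For each $j$ define a graded complex $K_j$ of free $R$-modules by
\[
K_j=\begin{cases}
Re_1\xrightarrow{\ x_j\ }Re_0&\text{if }\bD=\Perf,\\[2pt]
\cdots\xrightarrow{f/x_j}Re_3\xrightarrow{\ x_j\ }Re_2\xrightarrow{f/x_j}Re_1\xrightarrow{\ x_j\ }Re_0&\text{if }\bD=\Coh.
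\end{cases}
\]
Here $e_m$ has degree $m$. Its weight is zero for even $m$ and is the weight of $x_j$ for odd $m$.

In both cases $K_j$ generates $\bD_{R\on V(x_j)}$ as a thick subcategory. For $\Perf$ this is the usual Koszul generator. For $\Coh$, the complex $K_j$ resolves the regular ring $R/(x_j)$, and every finitely generated module supported on $V(x_j)$ has a finite filtration by modules over that ring. Similarly, $K_1,\dots,K_r$ together generate $\Coh_R$.

Let $\sA$ be the graded dg category with objects $R,K_1,\dots,K_r$, whose morphisms are the finite sums of $R$-linear maps homogeneous for the weight. These objects are degreewise finitely generated and have bounded homology, so the morphism complexes compute the derived ones. Hence $\Perf_\sA\simeq\bD_R$. Put $B_+=\End_\sA(K_1)$ and $B_-=\End_\sA(K_2)$, and let $B_0$ be the weight zero part of $B_+$. We claim:
\begin{equation}\tag{$*$}
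H_*(B_+)\text{ has weights}\ge0,\qquad H_*(B_-)\text{ has weights}\le0,\qquad\Perf_{B_0}\simeq\bD_{S'\otimes\Lambda}.
\end{equation}

\emph{The case $\bD=\Perf$.} The homology of $K_1$ is free over $R/(x_1)=S'[x_2]$ on the classes $e_0$ and $(f/x_1)e_1$. Both have weight zero, so $H_*(K_1)$ has weights $\ge0$. Evaluation at $e_0$ is a surjection of complexes $B_+\to K_1$. Its kernel is a shift of $K_1$ with all weights raised by $a_2>0$. Therefore $H_*(B_+)$ has weights $\ge0$, and $H_*(B_0)$ consists of one copy of $S'$ in each of the degrees $0$ and $1$.

The unit of the $S'$-algebra $\tau_{\ge0}B_0\simeq B_0$ splits its projection to $H_0(B_0)=S'$. So $\tau_{\ge0}B_0=S'\oplus J$ for a dg ideal $J$ whose homology is $S'$ in degree $1$. The maps $J\leftarrow\tau_{\ge1}J\to H_1(J)[1]$ are quasi-isomorphisms of non-unital dg $S'$-algebras, where the last term has zero multiplication. Thus $B_0\simeq S'\otimes\Lambda$.

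\emph{The case $\bD=\Coh$.} The complex $B_+$ is quasi-isomorphic to $\mathrm{Hom}_R(K_1,S'[x_2])$. In each even degree $\le0$ the latter is $S'[x_2]$. In each odd degree $<0$ it is $S'[x_2]$ with all weights raised by $a_2$. Therefore $H_*(B_+)$ has weights $\ge0$, and $H_*(B_0)$ is $S'$ in each even degree $\le0$ and zero otherwise.

Let $\beta$ be the chain endomorphism of $K_1$ which sends $e_{m+2}$ to $e_m$ and kills $e_0$ and $e_1$. It has weight zero, and its powers form a basis of $H_*(B_0)$ over $S'$. So $S'[\beta]\to B_0$ is a quasi-isomorphism, and \ref{ssec:koszul} applies.

In both cases the assertion about $B_-$ follows by exchanging $x_1$ and $x_2$, which reverses the signs of the weights. This proves $(*)$.

The rings $R[x_1^{-1}]$ and $R[x_2^{-1}]$ are monomial hypersurfaces in $r-1$ variables over smooth algebras. By induction and localization, the maps $E(B_\pm)\to E(\sA)$ are both equivalences. By Lemma~\ref{lem:twosided}, every class in $\pi_*E(\bD_R)$ comes from $\pi_*E(\bD_{S'\otimes\Lambda})=0$.
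\end{proof}

\section{Resolution of singularities for localizing invariants}\label{sec:resolution}

We can now pass from monomial hypersurfaces to all quasi-smooth schemes.

\begin{thm}\label{thm:C}
Let $E$ be a $k$-localizing invariant on which $p$ acts invertibly. Suppose that $E(\bD_{S\otimes T})\simeq0$ for every smooth $k$-algebra $S$ and every $T\in\{\Lambda,D_1,D_2,\dots\}$. Then $E(\bD_Z)\simeq0$ for every quasi-smooth scheme $Z$.
\end{thm}
\begin{proof}
First let $H$ be a divisor with strict normal crossings support on a smooth scheme $Y$. We show by noetherian induction on a closed subset $W\subset H$ that
\[
E(\bD_H)\to E(\bD_{H\setminus W})
\]
is an equivalence. This is clear for $W=\varnothing$. Otherwise choose $U$ and $C=\Spec S$ as in Lemma~\ref{lem:tube}. The claim holds for the smaller closed subset $W\setminus U$. By localization and excision it remains to show that
\[
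E(\bD_{R\on V(x_1,\dots,x_s)})\simeq0,\qquad R=S[x_1,\dots,x_s]/(x_1^{a_1}\cdots x_r^{a_r}).
\]
This spectrum is the total fiber of the cube formed by the spectra $E(\bD_{R[x_i^{-1}:\,i\in I]})$, for $I\subset\{1,\dots,s\}$. Each of these rings is either zero or a monomial hypersurface over a smooth algebra. So all vertices of the cube vanish by Proposition~\ref{prop:monomial}. Taking $W=H$ gives $E(\bD_H)\simeq0$.

By Lemma~\ref{lem:local}, it now suffices to treat $Z=V(f_1,\dots,f_c)$ in a connected smooth affine scheme $X$. We use induction on $c$.

If $c=0$, then $Z=X$, and this is the hypothesis for $T=D_1$. If $c=1$ and $f_1=0$, then $Z=X\times\Spec\Lambda$, and this is the hypothesis for $T=\Lambda$. If $c=1$ and $f_1\ne0$, apply Lemma~\ref{lem:alteration} and the first paragraph. If $c\ge2$, take $B$ as in Lemma~\ref{lem:blowup}. Then $E(\bD_B)\simeq0$ by induction and Lemma~\ref{lem:local}, and $E(\bD_Z)$ is a retract of it.
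\end{proof}

\begin{cor}
Let $k$ have characteristic zero and let $Z$ be quasi-smooth. The localizing motive $\mathcal U_{\mathrm{loc},k}(\bD_Z)$ lies in the thick subcategory generated by the motives $\mathcal U_{\mathrm{loc},k}(\bD_{S\otimes T})$, with $S$ and $T$ as in Theorem~\ref{thm:C}.
\end{cor}
\begin{proof}
Let $\overline{\mathcal U}$ be the composite of $\mathcal U_{\mathrm{loc},k}$ with the Verdier quotient by this essentially small subcategory. Apply the theorem to the localizing invariant $\sC\mapsto\mathrm{maps}(\overline{\mathcal U}(\bD_Z),\overline{\mathcal U}(\sC))$. It shows that the identity of $\overline{\mathcal U}(\bD_Z)$ is zero.
\end{proof}

\begin{rem}
For a given hypersurface, the proof uses only $\Lambda$ and those $D_n$ for which $n$ is the multiplicity of a component of $H$. The invertibility of $p$ is used only in Lemma~\ref{lem:alteration}. It is not needed for hypersurfaces which admit an embedded resolution by blow-ups in smooth centers.
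\end{rem}

\section{Witt vectors and smooth factors}\label{sec:witt}

From now on $k$ has characteristic zero and $E$ is a finitary $k$-localizing invariant. The goal of this section is to show that $\A^1$-invariance on a category survives tensoring with a smooth algebra.

\subsection{}\label{ssec:witt}
Let $\Nil(\sC)$ be the $\infty$-category of pairs $(P,\phi)$, where $\phi$ is a nilpotent endomorphism of $P\in\sC$. Fix an integer $i$, and let $M(\sC)$ be the cokernel of the map
\[
\pi_{i-1}E(\sC)\to\pi_{i-1}E(\Nil(\sC))
\]
induced by $P\mapsto(P,0)$. Suppose that $\sC$ is linear over a commutative $k$-algebra $A$. The restriction of $E$ to $A$-linear categories is a finitary $A$-localizing invariant. So the following results of Sosnilo apply \cite[Proposition~3.6, Corollary~3.7, Lemmas~4.13 and~5.8]{So}.
\begin{enumerate}
\item The boundary map for $\A^1\subset\PP^1$ gives a natural isomorphism $\pi_iNE(\sC)\cong M(\sC)$. Here $\Nil(\sC)$ is the category of objects supported at infinity, with $\phi$ the action of $t^{-1}$.
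\item $M(\sC)$ is a continuous discrete module over the ring $\W(A)$ of big Witt vectors. The action extends the action of rational Witt vectors by tensor products of endomorphisms. In particular, the Teichm\"uller element $[a]$ acts by $(P,\phi)\mapsto(P,a\phi)$.
\item There are natural operators $F_n,V_n$ on $M(\sC)$ such that $V_n(\omega)\cdot\xi=V_n(\omega\cdot F_n\xi)$ for all $\omega\in\W(A)$.
\end{enumerate}

\begin{lem}\label{lem:weights}
There is a decomposition $M(\sC)=\bigoplus_{n\ge1}M_n(\sC)$ into rational vector spaces, natural for $k$-linear functors, with the following properties.
\begin{enumerate}
\item For $\lambda\in\Q^\times$, the automorphism $t\mapsto\lambda t$ acts on $M_n(\sC)\subset\pi_iNE(\sC)$ by $\lambda^n$.
\item If $\sC$ is $A$-linear, the action of $[a]$ on $M_1(\sC)$ is additive in $a\in A$.
\item A functor which induces zero on $M_1$ induces zero on $M$.
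\end{enumerate}
\end{lem}
\begin{proof}
The ghost map is an isomorphism of topological rings $\W(A)\cong\prod_{n\ge1}A$, and it sends $[a]$ to $(a^n)_n$. Let $\varepsilon_n\in\W(\Q)$ be the coordinate idempotents, and put $M_n=\varepsilon_nM$. Continuity gives the direct sum decomposition.

The ring $\W(A)$ acts on $M_1$ through its first coordinate, which proves (2). Extension of scalars along $t\mapsto\lambda t$ is the same as restriction of scalars along $t^{-1}\mapsto\lambda t^{-1}$. On $\Nil(\sC)$ it therefore acts as $[\lambda]$, which proves (1). Finally, $\varepsilon_n=\frac1nV_n(\varepsilon_1)$, so $\varepsilon_n\xi=\frac1nV_n(\varepsilon_1F_n\xi)$. Together with the naturality of $V_n$, this proves (3).
\end{proof}

\begin{lem}\label{lem:graded}
Let $A=\bigoplus_{w\ge0}A_w$ be a graded $k$-algebra with $A_0=k$, and let $F=\Fib(E_A\to E)$ be the fiber of the augmentation.
\begin{enumerate}
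\item For every $\sC$, if $NF(\sC)\simeq0$, then $F(\sC)\simeq0$.
\item If $F(k)\simeq0$, then $NF(k)\simeq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $F$ is a finitary localizing invariant. Consider the map $A\to A[u]$ which multiplies $A_w$ by $u^w$. At $u=1$ it is the identity, and at $u=0$ it factors through $k$. It therefore induces an injection $\pi_iF(\sC)\to\pi_iNF(\sC)$. This is the Swan--Weibel homotopy, and it proves (1).

For $\lambda\in\Q^\times$, let $\sigma_\lambda$ be the automorphism of $A$ which multiplies $A_w$ by $\lambda^w$. The injection above intertwines $\sigma_\lambda$ with $u\mapsto\lambda u$. By Lemma~\ref{lem:weights}(1), $\pi_iF(\sC)$ is thus a direct sum of subspaces on which $\sigma_\lambda$ acts by $\lambda^w$, for $w\ge1$.

Now suppose $F(k)\simeq0$. Write $\tau_\lambda$ for the automorphism $t\mapsto\lambda t$. By Lemma~\ref{lem:P1}(2),
\[
\pi_iF(k[t^{\pm1}])=\pi_iF(k[t])\oplus\pi_iF(k[t^{-1}]).
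\]
By Lemma~\ref{lem:weights}(1), the operator $\tau_2$ is diagonalizable on this space, with eigenvalues $2^m$ for $m\ne0$. So it has no nonzero fixed vectors.

The operators $\sigma_\lambda$ and $\tau_\mu$ commute. Hence $\pi_iNF(k)=\pi_iF(k[t])$ is spanned by elements $\xi$ satisfying
\[
\sigma_\lambda\xi=\lambda^w\xi,\qquad\tau_\lambda\xi=\lambda^n\xi\qquad(\lambda\in\Q^\times)
\]
for some $w,n\ge1$. We show that each such $\xi$ is zero.

Let $\xi'$ be the image of $\xi$ under $t\mapsto t^w$. Then $\sigma_\lambda\xi'=\lambda^w\xi'$ and $\tau_\lambda\xi'=\lambda^{wn}\xi'$. Let $\theta$ be the automorphism of the augmented $k[t^{\pm1}]$-algebra $A[t^{\pm1}]$ which multiplies $A_v$ by $t^{-nv}$ for each $v$. We have $\tau_\lambda\theta=\theta\,\sigma_{\lambda^{-n}}\tau_\lambda$. So $\theta\xi'\in\pi_iF(k[t^{\pm1}])$ is fixed by $\tau_2$, and hence is zero.

It follows that $\xi'=0$ in $\pi_iF(k[t])$. Restriction of scalars along $t\mapsto t^w$ takes $\xi'$ to $w\xi$. Therefore $\xi=0$.
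\end{proof}

\begin{lem}\label{lem:vorst}
Let $B_0$ be a commutative $k$-algebra and $B=B_0[g^{-1}]$. If $NE(B_0)\to NE(B)$ is zero on homotopy groups, then $NE(B)\simeq0$.
\end{lem}
\begin{proof}
The sequential colimit of $B_0[t]$ along $t\mapsto gt$ is $\widetilde B=B_0\oplus tB[t]$. We have $\widetilde B[g^{-1}]=B[t]$.

The element $g$ acts invertibly on the kernel of $\widetilde B\to B_0$. So this map induces a quasi-isomorphism between the endomorphism algebras of the cones of $g$. Hence it induces an equivalence between the categories of perfect complexes supported on $V(g)$. By localization, and because $E$ is finitary,
\[
NE(B)\simeq\Fib\big(E(\widetilde B)\to E(B_0)\big)\simeq\varinjlim NE(B_0).
\]
The $j$-th structure map of this colimit is $NE(B_0)\to NE(B)$ followed by the automorphism $t\mapsto g^{-j}t$. All these maps are zero on homotopy groups.
\end{proof}

\begin{lem}\label{lem:etale}
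Let $A\to B$ be a standard \'etale map of commutative $k$-algebras. If $NE(A)\simeq0$, then $NE(B)\simeq0$.
\end{lem}
\begin{proof}
Write $B=B_0[g^{-1}]$ with $B_0=A[z]/(h)$, where $h$ is monic and $h'$ is invertible in $B$. The image of $z$ is a simple root of $h$ in $B$. So the finite free $B$-algebra $C=B_0\otimes_AB$ splits as $B\times C'$, with first projection given by multiplication. Let $e=\sum_jb_j\otimes b_j'\in C$ be the idempotent of the first factor.

For $c\in C$, consider the composite
\[
\Phi_c:M(B_0)\to M(C)\xrightarrow{[c]}M(C)\to M(B).
\]
The first map is extension of scalars and the last is restriction of scalars. We make three observations.
\begin{itemize}
\item $\Phi_e$ is induced by $(P,\phi)\mapsto(P\otimes_{B_0}B,\phi)\oplus(P\otimes_{B_0}C',0)$. So it is the localization map.
\item $\Phi_{b\otimes b'}$ is induced by $(P,\phi)\mapsto(P\otimes_AB,\,b\phi\otimes b')$. So it factors through $M(A)=0$.
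\item On $M_1(B_0)$, the map $\Phi_c$ is additive in $c$, by Lemma~\ref{lem:weights}(2).
\end{itemize}
Hence the localization map vanishes on $M_1(B_0)$. By Lemma~\ref{lem:weights}(3) it vanishes on $M(B_0)$. This holds for every $i$, so Lemma~\ref{lem:vorst} applies.
\end{proof}

\begin{prop}\label{prop:smooth}
If $NE(\sC)\simeq0$, then $NE(\sC\otimes S)\simeq0$ for every smooth $k$-algebra $S$.
\end{prop}
\begin{proof}
Replacing $E$ by $E_\sC$, we may assume that $\sC=\Perf_k$. Apply Lemma~\ref{lem:graded}(2) to a polynomial ring $A$ in one variable, for which $F=NE$. It shows that $NE(k)\simeq0$ implies $NE(k[t])\simeq0$. Applying this to $E_{k[t_1,\dots,t_{d-1}]}$, we find by induction that $NE(k[t_1,\dots,t_d])\simeq0$ for all $d$.

By Lemma~\ref{lem:etale}, $NE$ vanishes on principal open subschemes of affine spaces, and then on schemes standard \'etale over these. This last class is closed under passing to principal open subschemes, and its members cover $\Spec S$. We conclude by Lemma~\ref{lem:local}.
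\end{proof}

\section{Truncated polynomial algebras detect $\A^1$-invariance}\label{sec:main}

We keep the assumptions of the previous section. It remains to remove $\Lambda$ from the list of test algebras.

\begin{lem}\label{lem:Lambda}
If $E(D_n)\simeq0$ for all $n\ge1$, then $E(\Lambda)\simeq0$.
\end{lem}
\begin{proof}
Let $O=k[x^q:q\in\Q_{\ge0}]$, with augmentation ideal $\mathfrak m$. This ideal is idempotent. It is also flat, being a filtered union of principal ideals. Hence $\mathfrak m\otimes_Ok\simeq0$ and $k\otimes_Ok\simeq k$. Put
\[
A=O/x\mathfrak m=\varinjlim_nk[x^{1/n}]/(x^{1+1/n}),\qquad B=O/xO=\varinjlim_nk[x^{1/n}]/(x),
\]
where the integers $n$ are ordered by divisibility. Both rings are filtered colimits of truncated polynomial algebras. So $E(A)\simeq E(B)\simeq0$.

We have $A\otimes_Ok\simeq k$ and $B\otimes_Ok\simeq\Lambda$. Base change of $A\to B$ along $O\to k$ thus gives a square
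\[
\begin{array}{ccc}
A&\longrightarrow&B\\
\downarrow&&\downarrow\\
k&\longrightarrow&\Lambda
\end{array}
\]
in which $k\otimes_AB\to\Lambda$ is an equivalence. The fiber of the top map is $xO/x\mathfrak m\cong k$. It is unchanged by $-\otimes_Ok$, so the square is cartesian.

Every $k$-localizing invariant takes a cartesian square of dg $k$-algebras with this base change property to a cartesian square \cite[Theorem~1.3, Corollary~1.4, Remark~1.18]{LT}. Since $E(k)=E(D_1)\simeq0$, we obtain $E(\Lambda)\simeq0$.
\end{proof}

\begin{thm}\label{thm:A}
Let $k$ be a field of characteristic zero and $E$ a finitary $k$-localizing invariant. The following are equivalent:
\begin{enumerate}
\item $NE(D_n)\simeq0$ for all $n\ge1$;
\item the maps $E(k)\to E(k[t])$ and $E(k)\to E(D_n)$, $n\ge 1$, are equivalences;
\item $NE(Z)\simeq0$ for every quasi-smooth scheme $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
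Both (1) and (2) include the condition $NE(k)\simeq0$. Assume this condition, and put $F=\Fib(E_{D_n}\to E)$. Then $NF(k)\simeq NE(D_n)$. By Lemma~\ref{lem:graded}, this spectrum vanishes if and only if $F(k)$ does. So (1) and (2) are equivalent.

Clearly (3) implies (1). Assume (1). Lemma~\ref{lem:Lambda}, applied to $NE$, gives $NE(\Lambda)\simeq0$. By Proposition~\ref{prop:smooth}, $NE$ vanishes on $S\otimes\Lambda$ and on $S\otimes D_n$ for every smooth $S$. Theorem~\ref{thm:C}, applied to $NE$, now gives (3).
\end{proof}

Since $Z\times\A^m$ is again quasi-smooth, these conditions imply $E(Z)\simeq E(Z\times\A^m)$ for all $m$.

\begin{thm}\label{thm:B}
Let $k$ be a field of characteristic zero. Let $E\to E'$ be a map of finitary $k$-localizing invariants which is an equivalence on $k[t]$ and on $D_n$ for all $n\ge1$.
\begin{enumerate}
\item The map $NE(Z)\to NE'(Z)$ is an equivalence for every quasi-smooth $Z$.
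\item If $E\to E'$ is an equivalence on smooth projective varieties, then it is an equivalence on every quasi-smooth $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
The fiber $G$ of $E\to E'$ is a finitary localizing invariant which vanishes on $k=D_1$, on $k[t]$ and on all $D_n$. It satisfies condition (2) of Theorem~\ref{thm:A}. Hence $NG$ vanishes on quasi-smooth schemes, which proves (1).

For (2), we first show that $G(Y)\simeq0$ for every connected smooth scheme $Y$, by induction on $d=\dim Y$. If $C$ is smooth and $G(C)\simeq0$, then $G(C\times\A^1)\simeq0$ by (1), and $G(C\times\mathbb G_m)\simeq0$ by Lemma~\ref{lem:P1}(2). Iterating, and using Mayer--Vietoris on $C\times(\A^s\setminus\{0\})$, we obtain
\[
G(\Perf_{C\times\A^s\on C\times\{0\}})\simeq0.
\]
By the induction hypothesis this holds for every smooth $C$ of dimension $<d$.

Now apply Lemma~\ref{lem:tube} with $H=\varnothing$, together with excision and noetherian induction. It follows that $G(Y)\to G(Y\setminus W)$ is an equivalence for every nowhere dense closed subset $W$. So $G$ is a birational invariant of connected smooth schemes of dimension $d$. By Hironaka's theorem $Y$ is birational to a smooth projective variety. Therefore $G(Y)\simeq0$.

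Let $S$ be a smooth algebra, and put $F=\Fib(G_{D_n}\to G)$. We have $NF(S)\simeq0$ by (1), so $F(S)\simeq0$ by Lemma~\ref{lem:graded}(1). Hence $G(S\otimes D_n)\simeq G(S)\simeq0$. Lemma~\ref{lem:Lambda}, applied to $G_S$, gives $G(S\otimes\Lambda)\simeq0$. We conclude by Theorem~\ref{thm:C}.
\end{proof}

We end with the version for coherent sheaves. The category $\Coh_{D_n}$ consists of the $D_n$-modules which are perfect over $k$. It is the category $\Nil^{\le n}(\Perf_k)$ of \cite{So}.

\begin{thm}\label{thm:coh}
Let $k$ be a field of characteristic zero and $E$ a finitary $k$-localizing invariant. Suppose that $E$ is $\A^1$-invariant on $\Nil^{\le n}(\Perf_k)$ for all $n\ge1$, and on $k[\beta]$ with $\beta$ of degree $-2$. Then $E$ is $\A^1$-invariant on $\Coh_Z$ for every quasi-smooth scheme $Z$.

If $E$ also satisfies the conditions of Theorem~\ref{thm:A}, then it is $\A^1$-invariant on the idempotent completion of the singularity category $\Coh_Z/\Perf_Z$.
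\end{thm}
\begin{proof}
By \ref{ssec:koszul}, the hypothesis says that $NE(\Coh_T)\simeq0$ for all $T\in\{\Lambda,D_1,D_2,\dots\}$. By Proposition~\ref{prop:smooth} and \ref{ssec:standard}(3), we have $NE(\Coh_{S\otimes T})\simeq0$ for every smooth $S$. Apply Theorem~\ref{thm:C} to $NE$ with $\bD=\Coh$. The last assertion follows because $NE$ is a localizing invariant.
\end{proof}

\end{document}
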